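\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\Hel}{\mathcal{H}}

\begin{document}

\begin{center}
{\large\bf Relaxation of Reaction-Diffusion Processes\\ with Closed Correlation Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
We consider hard-core particles on an arbitrary set of $M$ sites, with reactions involving any number of sites. We assume only that the equations for the $k$-point density correlation functions contain no higher correlators, and that single particles are born and die with rates at least $\beta$ and $\delta$, where $\beta+\delta>0$. For two-site reactions the first assumption defines Sch\"utz's 10-parameter family, which has the spectrum of a Heisenberg magnet. We pass from the spectrum to the full time evolution. The distribution on any $k$ sites is shown to lie within $40\,k^{\alpha}e^{-(\beta+\delta)t}$ of the stationary one, where $\alpha=2(\beta+\delta)/(\sqrt\beta+\sqrt\delta)^2$, whatever the lattice and the other rates. Neither the rate nor the exponent $\alpha$ can be improved. The largest mixing time in the class is $(2+o(1))\ln M/(\sqrt\beta+\sqrt\delta)^2$, and for two-site reactions it is at most half of this. Finite-range processes of this kind on the infinite lattice are exponentially ergodic in every dimension.

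\medskip\noindent
\underline{Keywords:} Reaction-diffusion processes, closed hierarchies, mixing time, polynomial inequalities
}

\section{Introduction}

In a lattice gas whose particles hop and react, the time derivative of a $k$-point correlation function usually involves correlators of higher order. For the symmetric exclusion process and the voter model it does not, and much of what is known about these models rests on this fact \cite{Lig}. We call a process with this property \emph{closed}.

Sch\"utz \cite{Sch} showed that the general two-site process of hard-core particles, which has 12 rates, is closed on a 10-parameter submanifold. He proved that its quantum Hamiltonian $H$ then has the spectrum of an anisotropic Heisenberg model, and that only states with at most $k$ magnons enter the $k$-point function. He also found that closure does not in general provide a stochastic dual process of the usual kind. The closure conditions were later extended to several species \cite{FW,MB,Kar} and, for the one-point function, to reactions on more than two sites \cite{SAK}. In probability theory the same property defines polynomial processes \cite{CKT}. Its consequences for hydrodynamics are studied in \cite{FGHS}.

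Knowing the spectrum does not tell us how long a large system takes to relax. The matrix $H$ is block triangular and in general not normal, and its eigenvalues do not depend on the off-diagonal blocks. Moreover, the probability of a configuration on $k$ sites is a sum of up to $2^k$ correlators, so that term-by-term estimates lose a factor exponential in $k$. Good bounds on the mixing time are known for particular closed processes, such as the noisy voter model \cite{Ram,CPS} and symmetric exclusion with reservoirs \cite{Sal,SS}. They are also known for positive-rate systems with a Bernoulli steady state \cite{MT}. A general closed process is neither monotone nor reversible, and its steady state is unknown. Positivity of the rates is not enough by itself, since noisy local dynamics can remember their initial state forever \cite{Toom,Gacs}.

We therefore ask how long a closed process can retain its initial state when particles are born and die spontaneously, with rates at least $\beta$ and $\delta$. On $M$ sites the answer is
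\begin{equation}\label{1-1}
\sup \tmix=\frac{2+o(1)}{(\sqrt\beta+\sqrt\delta)^2}\,\ln M .
\end{equation}
The supremum runs over all closed processes, with no restriction on the range, order or strength of the reactions. The upper bound comes from an estimate for $k$-site observables which does not involve $M$, and which therefore also proves ergodicity on the infinite lattice. To our knowledge, neither a logarithmic bound nor ergodicity was known in this generality.

For the upper bound we embed the process in a family of time-dependent Markov processes whose expectation values are polynomials in a parameter, and apply the inequalities of Markov and Bernstein. The use of these inequalities for functions on the hypercube is familiar from complexity theory \cite{NS}. Eskenazis and Ivanisvili \cite{EI} apply approximation theory to the semigroup of independent spin flips. The new point here is a family which remains stochastic when the flips are interleaved with arbitrary closed reactions.

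Sec.~2 fixes the notation. In Sec.~3 we give the closure conditions for arbitrary reactions. In Sec.~4 we treat the 10-parameter family on an arbitrary graph by comparison with a dual process. The general bound is proved in Sec.~5, and in Sec.~6 we construct processes which attain it. Sec.~7 contains a summary and open problems.

\section{Generators and observables}

Let $V$ be a set of $M$ sites, with occupation numbers $n_x=0,1$ and spins $\sigma_x=2n_x-1$. A reaction reverses the spins in a non-empty set $F\subset V$, taking $\sigma$ to $\sigma^F$ with rate $a_F(\sigma)\ge0$. Observables evolve with $P_t=e^{tL}$, where the generator $L=-H^T$ is
\begin{equation}\label{2-1}
Lf(\sigma)=\sum_F a_F(\sigma)\,[f(\sigma^F)-f(\sigma)] .
\end{equation}
We shall use the maximum principle: if $\dot f_s=L_sf_s$ and each $L_s$ has the form (\ref{2-1}), then the values of $f_s$ stay between $\min f_0$ and $\max f_0$.

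Every observable is a unique linear combination of the monomials $\sigma_S=\prod_{x\in S}\sigma_x$. We regard it as a multilinear polynomial on $\mathbb{R}^V$. Its extrema on $[-1,1]^V$ are attained at configurations, and we write $\osc f$ for their difference. A function of $k$ sites has degree at most $k$. The process is closed if $L$ does not raise the degree of any observable.

We assume that for all $x$ and $\sigma$
\begin{equation}\label{2-2}
a_{\{x\}}(\sigma)\ge\beta\quad\text{if } n_x=0,\qquad
a_{\{x\}}(\sigma)\ge\delta\quad\text{if } n_x=1,
\end{equation}
where $\beta,\delta\ge0$ and $\beta+\delta>0$. We set
\begin{equation}\label{2-3}
\epsilon=\beta+\delta,\qquad m=\frac{\beta-\delta}{\epsilon},\qquad
\lambda=\tfrac12(\sqrt\beta+\sqrt\delta)^2,\qquad
\gamma=\tfrac12(\sqrt\beta-\sqrt\delta)^2 ,
\end{equation}
so that $\lambda+\gamma=\epsilon$ and $2\sqrt{\lambda\gamma}=\epsilon|m|$.

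Let $D=\sum_x\sigma_x\partial_x$ be the operator which counts the degree, and let $\nabla=\sum_x\partial_x$. For $|a|\le b$ the operator $a\nabla-bD$ generates independent births with rate $(b+a)/2$ and deaths with rate $(b-a)/2$. Hence (\ref{2-2}) means that
\begin{equation}\label{2-4}
L=G+K,\qquad G=\epsilon\,(m\nabla-D),
\end{equation}
where $K$ is again a Markov generator. It is closed if and only if $L$ is.

The memory which a set $S$ of sites keeps of the initial state is measured by
\begin{equation}\label{2-5}
d_S(t)=\max\{\osc P_tf:\ 0\le f\le1,\ f\text{ depends only on the sites in }S\}.
\end{equation}
This is the largest total variation distance between the distributions on $S$ at time $t$ arising from two initial states. In particular it bounds the distance from the steady state. For $0<\eta<1$ the mixing time $\tmix(\eta)$ is the first time at which the non-increasing function $d_V(t)$ is at most $\eta$. For independent sites, $K=0$, it is well known to be $\ln M/(2\epsilon)+O(1)$ if $\beta\delta>0$, and $\ln M/\epsilon+O(1)$ if $\beta\delta=0$.

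\section{Closed equations for the correlation functions}

Let $R_T=\sum_{F\supset T}a_F$ be the total rate of the reactions which reverse all spins in $T$. A reaction $F$ multiplies $\sigma_S$ by $\prod_{x\in S}(1-2\cdot 1_{x\in F})$. Expanding this product gives
\begin{equation}\label{3-1}
L\sigma_S=\sum_{\emptyset\ne T\subset S}(-2)^{|T|}\,\sigma_{S\setminus T}\,(\sigma_TR_T).
\end{equation}
The process is therefore closed if
\begin{equation}\label{3-2}
\deg(\sigma_TR_T)\le|T|\qquad\text{for all }T\neq\emptyset .
\end{equation}
The converse follows by induction on $|S|$, on solving (\ref{3-1}) for the term $T=S$. This is the lattice form of the moment conditions for polynomial processes \cite{CKT}. If no reaction changes more than $r$ sites, then $R_T=0$ for $|T|>r$, so that closure for $k\le r$ implies closure for all $k$.

It is easy to count the solutions on $r$ sites. The operators which annihilate constants and do not raise the degree form a linear space of dimension
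\begin{equation}\label{3-3}
\sum_{k=1}^r\binom rk\sum_{j=0}^k\binom rj=\frac12\left[4^r+\binom{2r}r\right]-1 .
\end{equation}
This space contains a generator all of whose rates are strictly positive, namely uniform resampling of all $r$ spins at once. Positivity of the rates thus does not lower the dimension. We have found:

\medskip\noindent
\emph{A process with arbitrary reactions is closed if and only if (\ref{3-2}) holds. The closed $r$-site generators form a convex cone of dimension (\ref{3-3}), which equals $10,\,41,\,162,\dots$ for $r=2,3,4,\dots$}
\medskip

The case $r=2$ is the family of \cite{Sch}. There the states $00,01,10,11$ of a bond are numbered $1,\dots,4$, and $a_{ij}$ is the rate from state $j$ to state $i$. On the periodic hypercubic lattice in $d$ dimensions one may take
\begin{equation}\label{3-4}
\begin{aligned}
\beta&=d\,[\min(a_{21},a_{43})+\min(a_{31},a_{42})],\\
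\delta&=d\,[\min(a_{12},a_{34})+\min(a_{13},a_{24})].
\end{aligned}
\end{equation}
Subtracting these minima bond by bond shows that $K$ is then a sum of closed two-site generators.

For any closed process we write
\begin{equation}\label{3-5}
K=K_0+K_1+K_2+\cdots ,
\end{equation}
where $K_j$ maps homogeneous polynomials of degree $k$ to homogeneous polynomials of degree $k-j$. By triangularity, $K_0$ has the spectrum of the Markov generator $K$, and $L$ has the spectrum of $K_0-\epsilon D$. The eigenvalues of $H$ from the block of degree $k$ therefore have real part at least $k\epsilon$. In the model of \cite{Sch} this block is the $k$-magnon sector. What remains to be controlled is the effect of the terms which lower the degree.

\section{Two-site reactions and a dual process}

In this section $K$ is a sum of closed two-site generators, on arbitrary pairs $e$ of sites and with arbitrary rates. We write $K=\sum_er_e(\Pi_e-1)$, where $r_e>0$ and $\Pi_e$ is a Markov kernel on the pair $e$ which does not raise the degree. We shall obtain a dual process which always exists, because it is only required to satisfy an inequality. The argument is a continuous-time version of the method of Evans and Schulman \cite{ES}, in the form given by Polyanskiy and Wu \cite{PW}. The constant $2\lambda$ which appears in it is the infinitesimal form of the contraction coefficient of a binary channel, known also from reconstruction on trees \cite{MP}.

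Let $p$ and $q$ be two strictly positive solutions of the master equation, with marginals $p_S$ and $q_S$ on $S$. Consider the Hellinger divergence
\begin{equation}\label{4-1}
\Hel_S=1-\sum\sqrt{p_S\,q_S},
\end{equation}
where the sum is over configurations on $S$. It is jointly convex in $(p,q)$, and it does not increase when a Markov kernel is applied to both marginals. The total variation distance is at most $\sqrt{2\Hel_S}$. Each term of $L$ makes an additive contribution to $\dot\Hel_S$.

We begin with birth and death at a site $x\in S$. Fix the other spins in $S$, and let $p_0,p_1$ and $q_0,q_1$ be the values of the marginals for $n_x=0,1$. Put $Z=\sqrt{p_0q_0}+\sqrt{p_1q_1}$ and $Z_*=\sqrt{(p_0+p_1)(q_0+q_1)}$, so that $Z_*^2-Z^2=(\sqrt{p_0q_1}-\sqrt{p_1q_0})^2$. From $\dot p_1=-\dot p_0=\beta p_0-\delta p_1$, the same equation for $q$, and the Cauchy--Schwarz inequality we get
\begin{equation}\label{4-2}
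\dot Z=\frac{Z_*^2-Z^2}{2}\left(\frac{\beta}{\sqrt{p_1q_1}}+\frac{\delta}{\sqrt{p_0q_0}}\right)
\ge\lambda\,\frac{Z_*^2-Z^2}{Z}\ge2\lambda\,(Z_*-Z).
\end{equation}
After summation over the other spins, the contribution to $\dot\Hel_S$ is at most $2\lambda(\Hel_{S\setminus x}-\Hel_S)$.

By convexity, a pair $e=\{x,y\}$ contributes at most $r_e[\Hel_S(p\Pi_e,q\Pi_e)-\Hel_S(p,q)]$. This is not positive if $S$ contains both sites or neither. Suppose that $x\in S$ and $y\notin S$. Closure gives $\Pi_e\sigma_x=b_0+b_1\sigma_x+b_2\sigma_y$, and $|\Pi_e\sigma_x|\le1$ forces $|b_0|+|b_1|+|b_2|\le1$. The new spin at $x$ can therefore be generated as follows. With probability $|b_1|$ it is ${\rm sgn}(b_1)\sigma_x$, with probability $|b_2|$ it is ${\rm sgn}(b_2)\sigma_y$, and otherwise it is drawn independently of the configuration. Using convexity once more,
\begin{equation}\label{4-3}
\Hel_S(p\Pi_e,q\Pi_e)\le|b_1|\,\Hel_S+|b_2|\,\Hel_{(S\setminus x)\cup y}+(1-|b_1|-|b_2|)\,\Hel_{S\setminus x}.
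\end{equation}

Altogether $\dot\Hel\le\tilde L\Hel$, where $\tilde L$ generates the following process $S_t$ of hard-core particles. Each particle dies with rate $2\lambda$. In addition, for each pair $e=\{x,y\}$ with $x$ occupied and $y$ empty, the particle hops to $y$ with rate $r_e|b_2|$ and dies with rate $r_e(1-|b_1|-|b_2|)$. Since $e^{t\tilde L}$ preserves positivity, $\Hel_\emptyset=0$ and $\Hel_S\le1$, we obtain
\begin{equation}\label{4-4}
\Hel_S(t)\le{\rm Prob}(S_t\ne\emptyset\mid S_0=S)\le|S|\,e^{-2\lambda t}.
\end{equation}
By continuity this extends to all initial distributions. This proves:

\medskip\noindent
\emph{For closed two-site reactions on any graph, with arbitrary space-dependent rates,}
\begin{equation}\label{4-5}
d_S(t)\le\sqrt{2|S|}\;e^{-\lambda t},\qquad
\tmix(\eta)\le\frac{\ln(2M/\eta^2)}{(\sqrt\beta+\sqrt\delta)^2}.
\end{equation}

If $\beta=\delta$ or $\beta\delta=0$, the last bound agrees with the mixing time of independent sites up to an additive constant. The argument uses in an essential way that a reaction which is only partly observed is observed at a single site. We shall see in Sec.~6 that (\ref{4-5}) is false for general closed processes.

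\section{The general relaxation bound}

In this section we prove the following statement.

\medskip\noindent
\emph{Let $L$ be any closed generator satisfying (\ref{2-2}). For every observable $f$ of degree at most $k$, where $k\ge1$, and every $t\ge0$,}
\begin{align}
\osc P_tf&\le k\,e^{-\lambda t}\,\osc f,\label{5-1}\\
\osc P_tf&\le40\,k^{\alpha}e^{-\epsilon t}\,\osc f,\qquad\alpha=\epsilon/\lambda\in[1,2].\label{5-2}
\end{align}
\emph{In particular $d_S(t)\le40\,|S|^\alpha e^{-\epsilon t}$ and $\tmix(\eta)\le\lambda^{-1}\ln(M/\eta)$.}
\medskip

We use two classical inequalities \cite[Ch.~5]{BE}. If $Q$ is a real polynomial of degree at most $k$ with $|Q|\le A$ on $[0,1]$, then $|Q'|\le2k^2A$ on $[0,1]$ (Markov). If $Q$ is a real trigonometric polynomial of degree at most $k$ with $|Q|\le A$, then $Q'^2+k^2Q^2\le k^2A^2$ (Bernstein--Szeg\H{o}), and hence $|Q^{(n)}|\le k^nA$.

The first step is to absorb birth and death into a time-dependent similarity transformation. For real $c$ and $w>0$ let $U=w^De^{c\nabla}$. Thus $Uf(\sigma)=f(c+w\sigma)$, with the same substitution at every site. By (\ref{3-5}),
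\[
U^{-1}KU=e^{-c\nabla}\Big(\sum_jw^jK_j\Big)e^{c\nabla}.
\]
Exchanging particles and holes turns $K$ into another Markov generator, $\bar K=\sum_j(-1)^jK_j$. For $|v|\le w$ we mix the two and define
\begin{equation}\label{5-3}
\begin{aligned}
K[c,w,v]&=U^{-1}\Big(\frac{w+v}{2w}K+\frac{w-v}{2w}\bar K\Big)U\\
&=e^{-c\nabla}\Big(\sum_{j\ \rm even}w^jK_j+v\sum_{j\ \rm odd}w^{j-1}K_j\Big)e^{c\nabla}.
\end{aligned}
\end{equation}
The second form is a polynomial in $c$, $v$ and $w^2$, and so is defined also for $w=0$. Give weight one to $c$ and $v$, and weight two to $w^2$. Then the part of (\ref{5-3}) which lowers the degree by $j$ has weight $j$.

Fix $t>0$. We call a continuous path $(c(s),w(s),v(s))$, $0\le s\le t$, \emph{admissible} if $c(0)=0$, $w(0)=1$, and if for $s<t$ it is smooth and satisfies
\begin{equation}\label{5-4}
w>0,\qquad|v|\le w,\qquad|\dot c|\le-\dot w .
\end{equation}
For such a path define
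\begin{equation}\label{5-5}
\dot g_s=K[c,w,v]\,g_s,\qquad g_0=f,\qquad F(\sigma)=g_t\big(c(t)+v(t)\sigma\big).
\end{equation}
For $s<t$ the function $f_s=Ug_s$ obeys
\begin{equation}\label{5-6}
\dot f_s=\Big(\frac{\dot c\,\nabla+\dot w\,D}{w}+\frac{w+v}{2w}K+\frac{w-v}{2w}\bar K\Big)f_s ,\qquad f_0=f.
\end{equation}
By (\ref{5-4}) the operator in brackets is a Markov generator. Since $F(\sigma)=\lim_{s\to t}f_s(v\sigma/w)$ and $|v/w|\le1$, the maximum principle gives
\begin{equation}\label{5-7}
\osc F\le\osc f
\end{equation}
for every admissible path. Put $\rho(s)=e^{-\epsilon s}$. On the \emph{physical} path $c=m(1-\rho)$, $w=v=\rho$, the generator in (\ref{5-6}) is $L$, and $F=P_tf$.

Now let the path depend on a parameter, in such a way that $c$ and $v$ are polynomials of degree at most one in it and $w^2$ is a polynomial of degree at most two. The polynomials may be ordinary or trigonometric. The system (\ref{5-5}) is triangular, and its diagonal part $K_0$ does not contain the parameter. By variation of constants and downward induction on $i$, starting from $i=k$, the homogeneous part of $g_s$ of degree $i$ has degree at most $k-i$ in the parameter. The same is true of $e^{c\nabla}g_s$. As $F=v(t)^De^{c(t)\nabla}g_t$, it follows that
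\begin{equation}\label{5-8}
\begin{gathered}
F\text{ has degree at most }k\text{ in the parameter,}\\
\text{and its part of degree }i\text{ in }\sigma\text{ contains the factor }v(t)^i .
\end{gathered}
\end{equation}
We apply this to two families of paths. Each contains the physical path and, close to it, a path with $v(t)=0$, for which $F$ is constant. In both cases we consider $Q=F(\sigma)-F(\sigma')$ as a function of the parameter, for two fixed configurations. By (\ref{5-7}), $|Q|\le\osc f$.

The first family is
\begin{equation}\label{5-9}
w=v=\xi+(1-\xi)\,\frac{\rho(s)-\rho(t)}{1-\rho(t)},\qquad c=m(1-w),\qquad0\le\xi\le1 .
\end{equation}
It is admissible because $|m|\le1$. The physical path has $\xi=\rho(t)$, and $Q(0)=0$. Markov's inequality yields
\begin{equation}\label{5-10}
\osc P_tf\le2k^2e^{-\epsilon t}\,\osc f .
\end{equation}
This has the correct rate, but in general not the correct power of $k$.

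The second family depends on an angle $\psi$. Let
\begin{equation}\label{5-11}
p=(e^{2\lambda t}-1)^{-1/2},\qquad u(s)=p\,e^{(\lambda-\gamma)s},\qquad R(s)=(1+p^2)e^{-2\gamma s}-u(s)^2 .
\end{equation}
Since $1+p^2=p^2e^{2\lambda t}$, we have $R(s)>0$ for $s<t$. With $X=\cos\psi-p\sin\psi$ and $Y=\sin\psi$ we set
\begin{equation}\label{5-12}
c=m(1-\rho)X,\qquad v=\rho X+uY,\qquad w^2=v^2+RY^2 .
\end{equation}
Then $c(0)=0$, $w(0)=1$ and $|v|\le w$. For $s<t$ we have $w>0$, because $v=\pm\rho$ when $Y=0$. From $\epsilon=\lambda+\gamma$ one finds $\dot v=-\epsilon v+2\lambda uY$ and $\dot R=-2\gamma R-2\lambda u^2$. Therefore
\begin{equation}\label{5-13}
w\dot w=-\gamma(v^2+RY^2)-\lambda(v-uY)^2=-\gamma w^2-\lambda\rho^2X^2 ,
\end{equation}
and so
\begin{equation}\label{5-14}
-\dot w=\gamma w+\frac{\lambda\rho^2X^2}{w}\ge2\sqrt{\lambda\gamma}\,\rho|X|=\epsilon|m|\rho|X|=|\dot c| .
\end{equation}
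The path is thus admissible for every real $\psi$. It is the physical one for $\psi=0$. At the final time $u/\rho=pe^{2\lambda t}=p+1/p$, so that
\[
v(t)=\rho(t)\,(\cos\psi+p^{-1}\sin\psi).
\]
This vanishes at $\psi=-\psi_0$, where $\psi_0=\arctan p=\arcsin e^{-\lambda t}$.

Hence $Q$ is a trigonometric polynomial of degree at most $k$ with $Q(-\psi_0)=0$. Integrating the Bernstein--Szeg\H{o} inequality from $-\psi_0$ to $0$ gives
\[
|Q(0)|\le\sin\big(\min\{k\psi_0,\pi/2\}\big)\,\osc f\le k\sin\psi_0\,\osc f ,
\]
which is (\ref{5-1}).

To prove (\ref{5-2}) we combine the two families. For $k=1$ it follows from (\ref{5-10}). For $k\ge2$ use the second family with final time $t_0=\lambda^{-1}\ln k$, so that $k\psi_0\le\pi/2$. Taylor expansion about $-\psi_0$ gives
\begin{equation}\label{5-15}
P_{t_0}f=\sum_{n\ge0}F_n,\qquad F_n=\frac{\psi_0^n}{n!}\,\partial_\psi^nF\Big|_{\psi=-\psi_0}.
\end{equation}
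By (\ref{5-8}), $F_n$ has degree at most $n$ in $\sigma$. By Bernstein's inequality, $\osc F_n\le(\pi/2)^n\osc f/n!$. Applying (\ref{5-10}) to each term, we find for $t\ge t_0$
\[
\osc P_tf\le2e^{-\epsilon(t-t_0)}\sum_{n\ge1}\frac{n^2(\pi/2)^n}{n!}\,\osc f
=\pi\Big(1+\frac\pi2\Big)e^{\pi/2}\,k^\alpha e^{-\epsilon t}\,\osc f .
\]
The numerical factor is less than 40. For $t<t_0$ the bound (\ref{5-2}) follows from the maximum principle. This completes the proof.

The bounds carry over to a closed process on $\mathbb{Z}^d$ with bounded rates of finite range satisfying (\ref{2-2}). For $f$ depending on the spins in a box, evaluate $Lf$ with the spins outside the box frozen. This defines a closed Markov generator on the box which satisfies (\ref{2-2}). As the box grows, the corresponding $P_tf$ converge uniformly for local $f$ \cite[Ch.~I]{Lig}, so (\ref{5-1}) and (\ref{5-2}) hold in the limit. A stationary measure exists by compactness, and the average of $f$ in any stationary measure lies between $\min P_tf$ and $\max P_tf$. Consequently:

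\medskip\noindent
\emph{On $\mathbb{Z}^d$ such a process has a unique steady state. From any initial state, the distribution on any $k$ sites is within $40\,k^\alpha e^{-\epsilon t}$ of the stationary one.}
\medskip

The weaker bound (\ref{5-10}), and with it uniqueness, holds for any finite number of species. Let $E_x$ average site $x$ over a fixed distribution on the species, put $D=\sum_x(1-E_x)$, and define the degree by the eigenvalues of $D$. Suppose that $L=K-\epsilon D$ with $K$ a closed Markov generator. Then the proof of (\ref{5-10}) applies with $c=0$, $v=w$ and $U=w^D$, since neither $\nabla$ nor $\bar K$ is needed.

\section{The slowest closed processes}

We now show that the bounds of Sec.~5 are sharp.

\medskip\noindent
\emph{For all $\beta,\delta\ge0$ with $\beta+\delta>0$, and all $0<\eta<1$, the supremum of $\tmix(\eta)$ over the closed processes on $M$ sites satisfying (\ref{2-2}) is $(1+o(1))\lambda^{-1}\ln M$. In (\ref{5-2}) the rate $\epsilon$ cannot be increased and the exponent $\alpha$ cannot be decreased, whatever the constant in front.}
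\medskip

The rate $\epsilon$ is attained for $K=0$ and $f=\sigma_x$. A bound with exponent $\alpha'<\alpha$ would give $\tmix\le(\alpha'/\epsilon)\ln M+O(1)$. It is therefore enough to prove the lower bound on the mixing time.

We construct a process which stores one bit by passing it through a chain of registers. A closed reaction may extract the bit by a polynomial of high degree only if it then hides the bit from all polynomials of lower degree. The degree must thus grow at each transfer, and we arrange that it grows at a rate close to $\lambda$. The link between polynomial degree and secret sharing is taken from \cite{BIVW}. The encoding of a phase by a comb under a narrow envelope resembles that of \cite{GKP}. We first describe the transfers as operations at given times, and afterwards realize them by a time-independent generator.

By particle-hole symmetry we may assume $m\le0$. Under $G$, a spin of mean $z$ has mean $A_\tau(z)=m+(z-m)e^{-\epsilon\tau}$ after time $\tau$. For $0<\theta<\pi$ put $\Phi_\tau(\theta)=\arccos A_\tau(\cos\theta)$. This smooth function takes values in $(0,\pi)$, and
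\begin{equation}\label{6-1}
\Phi_\tau'(\theta)=1-\tau\Big(\frac{\beta}{1+\cos\theta}+\frac{\delta}{1-\cos\theta}\Big)+O(\tau^2).
\end{equation}
The infimum of the bracket over $\theta$ is $\lambda$. Given $\lambda_1>\lambda$, we can therefore fix $\theta_0\in(0,\pi)$ and $h>0$ such that $g=1/\Phi_h'(\theta_0)$ satisfies $1<g<e^{\lambda_1h}$. Constants below may depend on these choices.

Let $\ell$ be a large integer. We call a probability \emph{negligible} if it is at most $e^{-C\ell^3}$ for some constant $C>0$. Set $\Delta=\ell^{30}$ and, for $j=1,\dots,\ell$,
\begin{equation}\label{6-2}
N_j=\lceil\Delta e^{\lambda_1hj}\rceil,\qquad J_j=\ell^3N_j,\qquad k_j=\ell^4N_j,\qquad\kappa_j=\lceil gk_j\rceil .
\end{equation}
For large $\ell$ and $j<\ell$,
\begin{equation}\label{6-3}
k_{j+1}-\kappa_j-J_j-J_{j+1}=\big(e^{\lambda_1h}-g+O(1/\ell)\big)k_j\ge\Delta .
\end{equation}
Let $W_j(\theta)$ be the multiple of $[\sin(N_j\theta/2)/(N_j\sin(\theta/2))]^{2\ell^3}$ which has mean one on the circle. It is an even, non-negative trigonometric polynomial of degree less than $J_j$. Its Fourier coefficients are at most one in modulus, so $W_j(0)\le2J_j$, and hence
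\begin{equation}\label{6-4}
W_j(\theta)\le2J_j\,4^{-\ell^3}\qquad\text{for }2\pi/N_j\le|\theta|\le\pi .
\end{equation}
The trigonometric polynomial $\zeta_j(\theta)=\frac1{2\pi}\int_0^\pi W_j(\theta-\theta')\,d\theta'$ is non-negative and satisfies $\zeta_j(\theta)+\zeta_j(-\theta)=1$. By (\ref{6-4}), $\zeta_j(-\theta)$ is negligible for $\theta$ in a fixed compact subset of $(0,\pi)$.

A \emph{block} is a set of $k_\ell^3$ sites. It stores a phase $\varphi$ modulo $2\pi$ by means of two operations.
\begin{itemize}
\item To \emph{write} $\varphi$ at level $j$, choose one of the $k_j$ solutions $\theta$ of $k_j\theta\equiv\varphi$ on the circle, with probability $W_j(\theta-\theta_0)/k_j$. Then fill the block with independent spins of mean $\cos\theta$.
\item To \emph{read} at level $j$, let $\bar\sigma$ be the average spin of the block. Choose $\hat\theta=\pm\arccos\bar\sigma$, with probability $\zeta_j(\hat\theta)$ for each sign, and return $\kappa_j\hat\theta$.
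\end{itemize}
Averaging over the solutions of $k_j\theta\equiv\varphi$ removes all frequencies which are not multiples of $k_j$. This shows that the probabilities used in writing sum to one. It also shows that, after writing, an observable of degree $e$ has an expectation which is a trigonometric polynomial in $\varphi$ of degree at most $(e+J_j)/k_j$.

Conversely, let $y$ be a trigonometric polynomial of degree $n$. Its expected value at the phase returned by reading is $\zeta_j(\theta)y(\kappa_j\theta)+\zeta_j(-\theta)y(-\kappa_j\theta)$, where $\cos\theta=\bar\sigma$. This expression is even in $\theta$. It is therefore a polynomial in $\bar\sigma$, and so in the spins, of degree at most $n\kappa_j+J_j$.

We say that a Markov kernel from one set of sites to another is \emph{reducing} if the expectation of each monomial $\sigma_S$ of the output is either constant or of degree at most $|S|-\Delta$ in the input. Tensor products of reducing kernels are reducing. Reading one block at level $j$ and writing the result into another at level $j+1$ is reducing. Indeed, put $n=\lfloor(|S|+J_{j+1})/k_{j+1}\rfloor$. If $n=0$ the expectation is constant. If $n\ge1$, then by (\ref{6-3}) its degree is at most
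\begin{equation}\label{6-5}
n\kappa_j+J_j\le nk_{j+1}-(k_{j+1}-\kappa_j)+J_j\le|S|-\Delta .
\end{equation}

Next we check that the phase survives birth and death. Write $\varphi$ at level $j$, let $G$ act for a time $\tau$ with $|\tau-h|\le\ell^{-6}$, and read at level $j$. By (\ref{6-4}) and Hoeffding's inequality, outside an event of negligible probability,
\[
|\theta-\theta_0|\le2\pi/N_j,\qquad\hat\theta=\Phi_\tau(\theta)+O(\ell^{-2}k_\ell^{-1}).
\]
We have $\kappa_j\Phi'_\tau(\theta_0)=k_j(1+O(\ell^{-6}))$, $k_j|\theta-\theta_0|\le2\pi\ell^4$ and $k_j(\theta-\theta_0)^2=O(\ell^{-26})$. Expansion about $\theta_0$ then gives
\begin{equation}\label{6-6}
\kappa_j\hat\theta\equiv\varphi+[\kappa_j\Phi_\tau(\theta_0)-k_j\theta_0]+O(\ell^{-2})\pmod{2\pi}.
\end{equation}
The bracket is the same for all blocks exposed for the same time. If two blocks are passed together through the levels $1,\dots,\ell$, the difference of their phases thus changes only by $O(1/\ell)$.

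The chain consists of $\ell$ rounds. Round $i$ has $\ell$ \emph{registers}, one for each level, and each of them consists of $B_i$ pairs of blocks. A bit $b=\pm1$ is encoded in the first register as follows. Choose signs $b_1,\dots,b_{B_i}$ uniformly, subject to their product being $b$. Write the phases $(0,0)$ into pair number $a$ if $b_a=1$, and $(0,\pi)$ if $b_a=-1$. A monomial of degree less than $B_i$ misses some pair, so its expectation does not depend on $b$. The phases are then passed block by block from each level to the next.

The last register of the round is decoded as follows. For each pair read the two phases $\varphi,\varphi'$, and take the majority of $2\ell^3+1$ independent signs of mean $\cos(\varphi-\varphi')$. By (\ref{6-6}) this returns $b_a$, except with negligible probability. The decoded bit is the product over all pairs. Its mean is a polynomial in the spins of degree at most $qB_i$, where $q=2[(2\ell^3+1)\kappa_\ell+J_\ell]$. We choose
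\begin{equation}\label{6-7}
B_1=1,\qquad B_{i+1}=qB_i+\Delta .
\end{equation}
Decoding round $i$ and encoding the result in round $i+1$ is then a reducing kernel. Monomials of degree less than $B_{i+1}$ become constants, and all others become polynomials of degree at most $B_{i+1}-\Delta$.

We now have $I=\ell^2$ registers joined by reducing kernels. Since $B_i\le(q+\Delta)^\ell$ and $\ln(q+\Delta)=\lambda_1h\ell+O(\ln\ell)$, their total number of sites is at most
\begin{equation}\label{6-8}
\exp\big(\lambda_1h\ell^2+O(\ell\ln\ell)\big).
\end{equation}
The negligible probabilities may therefore be summed over all blocks. If each register is exposed to $G$ for a time within $\ell^{-6}$ of $h$, the bit is decoded correctly from register $I$ with probability $1-o(1)$, uniformly in these times.

It remains to remove the external timing. Layer 1 is a single copy of register 1. For $2\le i\le I$, layer $i$ consists of $\ell^{10}$ copies of register $i$, each with a \emph{clock} of $\ell^{20}$ further sites. At any moment the \emph{selected} copy of a layer is the one whose average clock spin is closest to $A_h(1)$, with ties broken in a fixed order. In layer 1 the only copy is selected. Each copy in a layer $i\ge2$ is updated with rate one. At an update its clock spins are set to $+1$, and its register is overwritten by applying the reducing kernel to the selected copy of layer $i-1$. These updates define $K$. We take $L=G+K$, with $G$ acting on all sites.

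This generator is closed. The indicator that a given copy is selected depends only on the $\Delta$ clock sites of its layer, so it has degree at most $\Delta$. Consider a monomial $\sigma_S$ in the register being updated. If the kernel maps it to a constant, so does the update, because the indicators sum to one. Otherwise the update maps it to a polynomial of degree at most $\Delta+(|S|-\Delta)=|S|$. Further factors from the updated clock become constants, and all other factors are unchanged.

Start with $b$ encoded in layer 1, and with all other spins equal to $+1$. The age of a copy is the time since its last update, or since time zero. Given the update times, its clock spins are independent with mean $A_{\rm age}(1)$. Consider a layer $i\ge2$ at a fixed time not less than $3h/2$. With probability at least $1-e^{-C\ell}$, some copy has an age within $\ell^{-9}$ of $h$, and every clock average is within $\ell^{-9}$ of its mean. The function $A_\tau(1)$ has strictly negative derivative in $\tau$. On this event the selected copy therefore has an age within $\ell^{-8}$ of $h$.

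We trace the history backwards from $t_{I+1}=Ih$. For $i=I,\dots,2$, let $t_i$ be the time of the last update of the copy which is selected in layer $i$ at time $t_{i+1}$. The time $t_{i+1}$ is determined by the update times and clocks of the layers above $i$. These are independent of those of layer $i$, so the preceding estimate applies at each step. With probability at least $1-\ell^2e^{-C\ell}$ we thus have $|t_{i+1}-t_i-h|\le\ell^{-8}$ for all $i\ge2$, and hence $|t_2-h|\le\ell^{-6}$. Conditionally on all update times and clock histories, the traced copies undergo exactly the timed sequence of transfers described above. Decoding the selected copy of layer $I$ at time $Ih$ therefore returns $b$ with probability $1-o(1)$. It follows that $d_V(h\ell^2)\to1$ as $\ell\to\infty$.

The copies and clocks do not change the estimate (\ref{6-8}). Given $\lambda_2>\lambda_1$ and large $M$, take $\ell=\lfloor(\ln M/(\lambda_2h))^{1/2}\rfloor$. The construction then fits into $M$ sites, and we let only $G$ act on the unused ones. This gives $\tmix(\eta)\ge(1-o(1))\lambda_2^{-1}\ln M$. Since $\lambda_1$ and $\lambda_2$ may be taken arbitrarily close to $\lambda$, the proof is complete.

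\section{Conclusions}

Closure of the correlation equations, together with spontaneous birth or death, controls the whole approach to the steady state and not only the spectrum. For reactions of any order on any lattice, the distribution on $k$ sites relaxes according to (\ref{5-2}), with optimal rate and optimal power of $k$. The largest mixing time is given by (\ref{1-1}). On the infinite lattice, closed finite-range processes of this kind cannot show coexistence of phases, however strong the interaction.

For the 10-parameter family the stronger bound (\ref{4-5}) holds, so closed many-site reactions can do something which two-site reactions cannot. The comparison is simplest for $\beta=\delta$ or $\beta\delta=0$. To leading order, two-site reactions then never increase the mixing time of independent sites, while general closed reactions can double it and no more.

Our bounds are optimal for the class of closed processes, and an individual model may relax faster. They give no information when $\beta=\delta=0$, which includes the critical models of \cite{Sch}, and they do not bear on the question of integrability raised there. The processes of Sec.~6 use reactions whose order grows with $M$, and we do not know the largest mixing time for a fixed order $r\ge3$. It is also open whether the constant in (\ref{4-5}) is optimal when $\beta$ and $\delta$ are positive and unequal, and what replaces $\alpha$ for several species.

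\end{document}
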